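\documentclass{article}
\usepackage{latexsym,a4,amsmath,amsfonts}
\numberwithin{equation}{subsection}

\newcommand{\newsection}{\medskip\noindent\refstepcounter{subsection}{\large\bf\thesubsection\kern.5em}}
\newcommand{\head}[1]{\medskip\noindent{\large\bf #1:\kern.3em}}
\newcommand{\Proof}[1]{\medskip\noindent\underline{Proof#1:}\kern1em}
\newcommand{\QED}{\hfill$\Box$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}{\rm P}_1}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\PP}{{\cal P}}
\newcommand{\SL}{\mbox{\bf SL}(2,\C)}
\newcommand{\inv}{^{-1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\rhol}{\rho_{\rm hol}}
\newcommand{\rmer}{\rho_{\rm mer}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

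\begin{center}
{\LARGE The isotropy groups of the dressing action\\[1mm]
on surfaces of constant mean curvature}

\vskip0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Dressing, a device of Zakharov and Shabat \cite{ZS}, lets a loop group act on the
solutions of a soliton equation. Uhlenbeck \cite{Uh} developed it for harmonic maps, and
through the representation of Dorfmeister, Pedit and Wu \cite{DPW} it acts on all simply
connected surfaces of constant mean curvature $H\neq0$ (CMC surfaces). There is one dressing
group for each radius $0<r\leq1$. Its elements are holomorphic in the disk $|\lambda|<r$, so
the group grows as $r$ shrinks.

The best understood orbit is that of the round cylinder. Dorfmeister and Wu \cite{DW}, and
in greater generality Burstall and Pedit \cite{BP}, showed that every surface of finite type
is a dressed cylinder for small $r$. The isotropy groups along this orbit are infinite
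dimensional, and they underlie the study of periodic metrics in \cite{DH2}. In the opposite
direction, Dorfmeister and Haak \cite{DH1} proved that a surface with an umbilic has trivial
isotropy group. Dorfmeister and Rossman \cite{DR} obtained the same conclusion for a
potential whose Hopf differential has a simple pole.

This leaves the surfaces without umbilics undecided. They always carry a formal Killing
field \cite{PS,KS}, and one can study their equivalence under dressing by formal power
series \cite{Wu,BD}. The difficulty is convergence. The geometric conditions known to us
that force convergence all involve a period: solutions of the sinh-Gordon equation are of
finite type if they are doubly periodic \cite{PS,Hi}, or simply periodic and bounded
\cite{HKS}.

We first determine the isotropy groups of all CMC surfaces (Theorem~\ref{classification}).
The isotropy group is nontrivial for some $r$ if and only if the surface is a dressed
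cylinder, and this happens if and only if one explicit power series converges. The group is
then the centralizer of a matrix formed from that series. The theorem of \cite{DH1} follows
at once, because dressed cylinders have no umbilics.

Our main result, Theorem~\ref{main}, is a converse of the theorem of \cite{DH1} which needs
no periodicity. {\em A complete CMC surface without umbilics whose Gauss curvature satisfies
$K\geq-\kappa H^2$ lies in the $r$-dressing orbit of the cylinder for every
$$r<r_0=(1+\kappa)^{-1/4}.$$}%
Among complete surfaces of bounded curvature, the isotropy groups are therefore trivial for
all $r$ {\em exactly} when there is an umbilic. In analytic terms, every bounded solution of
the sinh-Gordon equation on the plane is obtained by dressing the zero solution. The proof
uses the quasiconformality of a hyperbolic Gauss map, in the spirit of Epstein \cite{Ep},
and a Liouville theorem for its Schwarzian derivative.

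Section~\ref{applications} gives a sharp bound for the branch points of spectral curves and
shows that Theorem~\ref{main} has little room for improvement. The radius $r_0$ is optimal
for every $\kappa$. The curvature bound cannot be replaced by any growth condition, however
slow. If one asks only for nontrivial isotropy, and not for membership in the orbit of the
cylinder, then $r_0$ is still optimal up to a factor $2$. We do not determine the exact
radius for this last question.

\section{The dressing action}

In this section we recall the dressing action, classify its isotropy groups and prove the
main theorem. Background can be found in \cite{BP,DH2}.

\newsection\label{loops}
Let $0<r\leq1$ and $\sigma_3=\diag(1,-1)$. A matrix function $g$ is {\em twisted} if
$g(-\lambda)=\sigma_3g(\lambda)\sigma_3$. Let $\Lambda_r$ be the group of twisted loops
$\{|\lambda|=r\}\to\SL$ of a fixed Sobolev class of order greater than $\frac12$. We use
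three subgroups. The loops in $\Lambda_r^+$ extend holomorphically to $|\lambda|<r$. The
loops in $\G_r\subset\Lambda^+_r$ have, in addition, a positive diagonal value at
$\lambda=0$. The loops in $\Lambda_r^u$ extend holomorphically to $r<|\lambda|<1/r$ and are
unitary on $S^1$. By \cite{Mc,DPW}, multiplication
$$\Lambda_r^u\times\G_r\longrightarrow\Lambda_r$$
is a diffeomorphism. This is the Iwasawa decomposition.

\newsection\label{frames}
Let $\D\subset\C$ be a simply connected domain containing $0$, and let $\Psi:\D\to\R^3$ be a
conformal CMC immersion. Pieces of round spheres are excluded throughout. Write the metric
as $4H^{-2}e^{2\omega}|\dd z|^2$. The {\em extended frame} $F(z,\lambda)$,
$\lambda\in\C^*$, is given by $F(0,\lambda)=I$ and
\begin{equation}\label{alpha}
F\inv\dd F=\alpha=\left(\tfrac12\omega_z\sigma_3+\lambda\inv\Phi\right)\dd z
-\left(\tfrac12\omega_{\bar z}\sigma_3+\lambda\bar\Phi^\top\right)\dd\bar z,
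\qquad\Phi=\mat0{e^\omega}{Ee^{-\omega}}0 .
\end{equation}
Here $E\not\equiv0$ is holomorphic, and $E\,\dd z^2$ is a constant multiple of the Hopf
differential. The zeroes of $E$ are the umbilics. Flatness of $\alpha$ is the Gauss equation
$\omega_{z\bar z}+e^{2\omega}-|E|^2e^{-2\omega}=0$, and each solution of it defines an
immersion. By elliptic regularity $\omega$ and $F$ are real analytic.

For $h\in\G_r$ the dressed frame $h.F$ is defined by the Iwasawa decomposition
\begin{equation}\label{dressing}
hF=(h.F)\,q,\qquad q:\D\to\G_r .
\end{equation}
It is again an extended frame \cite{BP}. It has the same $E$, and $e^\omega$ is multiplied
by $q_{11}(z,0)^2$. The isotropy group is
$$I_r(F)=\{h\in\Lambda^+_r:\ F\inv hF\in\G_r\mbox{ for all }z\in\D\}.$$
This is the group $I(F)$ of \cite{DH1}. Evaluation at $z=0$ shows that it lies in $\G_r$.

A change of conformal coordinate replaces $F$ by $k(0)\inv Fk$, with $k$ diagonal, unitary
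and independent of $\lambda$. This only conjugates $I_r(F)$. If $E$ has no zeroes, then
$$w=x+iy=\int_0^z\sqrt E\,\dd z$$
is a coordinate near each point, and we always use the frame belonging to it. Then
\eqref{alpha} holds with $w$ in place of $z$ and with $E=1$, and
\begin{equation}\label{sinh}
\omega_{w\bar w}+2\sinh2\omega=0,\qquad K=H^2(1-e^{-4\omega}).
\end{equation}
The solution $\omega=0$ is the cylinder. Its frame is
$$F^0(w,\lambda)=\exp\left((\lambda\inv w-\lambda\bar w)A\right),\qquad A=\mat0110 .$$

\newsection\label{killing}
A {\em Killing field} of $F$ is a germ $X(\lambda)$ at $\lambda=0$ of a holomorphic
trace-free matrix function such that $\tilde X=F\inv XF$ has a removable singularity at
$\lambda=0$ for every $z$. We do not require $X$ to be twisted. Clearly
$\dd\tilde X=[\tilde X,\alpha]$ and $\det\tilde X=\det X$. For formal series, the uniqueness
part of the next lemma is known; see \cite[Lemma~5.2]{KS}.

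\head{Lemma}{\em
Suppose that $F$ has a nonzero Killing field. Then $E$ has no zeroes. In the coordinate $w$
there is a unique Killing field $Y$ with $Y^2=I$ and $\tilde Y|_{\lambda=0}=\Phi$. The
function $\lambda Y$ is twisted, and every Killing field is $\varphi Y$ for a scalar
germ~$\varphi$.}

\Proof{}
Let $X\neq0$ be a Killing field. After dividing by a power of $\lambda$ we may assume that
$X_0=\tilde X|_{\lambda=0}$ does not vanish identically on $\D$. The $\lambda\inv$-term of
$\dd\tilde X=[\tilde X,\alpha]$ gives $[X_0,\Phi]=0$. Since $\Phi$ is trace-free and nowhere
zero, $X_0=u\Phi$ with $u$ continuous. Now $u^2E=-\det X(0)$ is constant. If this constant
were zero, $u$ would vanish on the dense set where $E\neq0$. So it is nonzero, and $E$ has
no zeroes. In the coordinate $w$ the factor $u$ is a nonzero constant, and we can take
$Y=\pm X/\sqrt{-\det X}$.

For any Killing field $X'$, the Killing field $X''=X'-\frac12\tr(X'Y)Y$ satisfies
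$\tr(X''Y)=0$. If $X''\neq0$, the leading term of $\tilde X''$ is a nonzero multiple of
$\Phi$, which contradicts $\tr\Phi^2=2$. Hence $X'=\varphi Y$, and uniqueness of $Y$
follows. Finally, $-\sigma_3Y(-\lambda)\sigma_3$ has the defining properties of $Y$, so it
equals $Y$.
\QED

\medskip\noindent
We call $Y$ the {\em normalized Killing field}. Let $\rhol(F)$ be its radius of convergence.
Let $\rmer(F)\geq\rhol(F)$ be the radius of the largest disk about $0$ to which $Y/Y_{12}$
continues meromorphically. If $Y$ does not exist, we put both numbers equal to $0$.

\newsection\label{classification}
Assume $E(0)\neq0$ and use the coordinate $w$ near $0$. By a {\em solution at $\lambda$} we
mean a nonzero row vector $\psi=(\psi_1,\psi_2)$ with $\dd\psi=\psi\alpha$, that is,
\begin{equation}\label{linear}
\begin{aligned}
\psi_{1,w}&=\tfrac12\omega_w\psi_1+\lambda\inv e^{-\omega}\psi_2,&\qquad
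\psi_{1,\bar w}&=-\tfrac12\omega_{\bar w}\psi_1-\lambda e^{\omega}\psi_2,\\
\psi_{2,w}&=\lambda\inv e^{\omega}\psi_1-\tfrac12\omega_w\psi_2,&
\psi_{2,\bar w}&=-\lambda e^{-\omega}\psi_1+\tfrac12\omega_{\bar w}\psi_2 .
\end{aligned}
\end{equation}
The quotient $\nu=e^\omega\psi_1/\psi_2$ satisfies
\begin{equation}\label{riccati}
\lambda\nu_w=2\lambda\omega_w\nu+1-\nu^2 .
\end{equation}
This equation has a unique formal solution $\nu=1+\sum_{n\geq1}\nu_n\lambda^n$, given by
\begin{equation}\label{recursion}
\nu_1=\omega_w,\qquad
2\nu_{n+1}=2\omega_w\nu_n-\partial_w\nu_n-\sum_{j=1}^n\nu_j\nu_{n+1-j}.
\end{equation}
The {\em series of $F$} is the formal power series
$m(\lambda)=e^{-\omega(0)}\nu(0,\lambda)$. We write $m_\pm=m(\pm\lambda)$.

\head{Theorem}{\em
For an arbitrary CMC immersion with extended frame $F$ the following are equivalent.
\begin{enumerate}
\item $I_r(F)\neq\{I\}$ for some $r$.
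\item $E$ has no zeroes, and $F=(h.F^0)\circ w$ for some $r$ and some $h\in\G_r$.
\item $E(0)\neq0$, and the series $m$ has positive radius of convergence.
\end{enumerate}
In this case the normalized Killing field is
\begin{equation}\label{Yformula}
Y=\frac1{m_++m_-}\mat{m_+-m_-}2{2m_+m_-}{m_--m_+},
\end{equation}
and for every $r$ the group $I_r(F)$ is the centralizer of the germ $Y$ in $\G_r$. It is
abelian and infinite dimensional for $r<\rmer(F)$, and trivial for $r>\rmer(F)$. A loop
$h\in\G_r$ as in 2.\ exists for $r<\rhol(F)$, and does not exist if $Y$ fails to be
holomorphic and bounded on $|\lambda|<r$.

Every convergent series $m$ with $m(0)>0$ belongs to exactly one dressed cylinder.}

\medskip\noindent
The implication $2.\Rightarrow1.$ and the isotropy group of the cylinder are known
\cite{BP,DH2}. Condition 3.\ is an analogue of the description of the Segal--Wilson class
of KdV potentials by convergence of the formal Baker function \cite[Section~5]{SW}.

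\Proof{}
$1.\Rightarrow3.$ Let $I\neq h\in I_r(F)$. As $h(0)$ is positive, $h$ is not scalar. Its
trace-free part is thus a nonzero Killing field, and Lemma~\ref{killing} applies. The left
eigenline of $\tilde Y$ for the eigenvalue $1$ is spanned by a solution, and its slope is
$\psi_1/\psi_2=(1-\tilde Y_{22})/\tilde Y_{12}$. So
$\nu=e^\omega(1-\tilde Y_{22})/\tilde Y_{12}$ solves \eqref{riccati}, is holomorphic at
$\lambda=0$, and equals $1$ there. Hence $m$ converges and $(m_+,1)Y=(m_+,1)$. Since
$\lambda Y$ is twisted, also $(-m_-,1)Y=-(-m_-,1)$. These two relations give
\eqref{Yformula}. This argument applies whenever $Y$ exists.

Next let $m$ be any convergent series with $m(0)>0$, and define $Y$ by \eqref{Yformula}.
Then $Y^2=I$ and $\lambda Y$ is twisted. Following Kato \cite[II.4.2]{Ka}, solve
\begin{equation}\label{kato}
\frac{\dd h}{\dd\lambda}=\frac12\frac{\dd Y}{\dd\lambda}\,Y\,h,\qquad
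h(0)=\diag\left(m(0)^{-1/2},m(0)^{1/2}\right).
\end{equation}
The coefficient of this equation is trace-free, and the equation is invariant under
$h(\lambda)\mapsto\sigma_3h(-\lambda)\sigma_3$. So $h\in\G_r$ for every $r$ below the radius
of convergence of $Y$. Since $Y$ anticommutes with its derivative, $h\inv Yh$ is constant,
and therefore $Y=hAh\inv$. By \eqref{dressing},
\begin{equation}\label{qAq}
(h.F^0)\inv\,hAh\inv\,(h.F^0)=qAq\inv .
\end{equation}
Thus $Y$ is the normalized Killing field of $h.F^0$, and the series of $h.F^0$ is $m$.

The series determines $\omega$. Indeed, by \eqref{recursion}, $\nu_n$ is
$(-\frac12)^{n-1}\partial_w^n\omega$ plus a polynomial in lower $w$-derivatives. So $m$
determines all $\partial_w^n\omega(0)$, $n\geq0$. Conjugation and \eqref{sinh} give the
remaining derivatives, and $\omega$ is real analytic. This proves the last sentence of the
theorem.

$3.\Rightarrow2.$ By what was just shown, $F=(h.F^0)\circ w$ near $0$. So there is $X\neq0$
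such that the negative Laurent coefficients of $F\inv XF$ vanish for $z$ near $0$. They are
real analytic in $z$, and hence vanish on $\D$. By Lemma~\ref{killing}, $E$ has no zeroes.
The identity $F=(h.F^0)\circ w$ now extends to $\D$ by analyticity. We have seen that any
$r<\rhol(F)$ can be used.

$2.\Rightarrow1.$ By \eqref{qAq}, $Y=hAh\inv$. In particular $Y$ is holomorphic and bounded
on $|\lambda|<r$. It remains to establish the statements about the isotropy groups.

The trace-free part of an element of $I_r(F)$ is a multiple of $Y$, so the element commutes
with $Y$. Conversely, let $g\in\G_r$ commute with $Y$. Then $g=aI+bY$ near $0$. As $g(0)$ is
positive diagonal and $Y(0)$ is off-diagonal, $b(0)=0$ and $a(0)=1$. Hence
$F\inv gF=aI+b\tilde Y$ is holomorphic at $\lambda=0$ with value $I$, and $g\in I_r(F)$.

If $g\neq I$, then $Y/Y_{12}=(g-\frac12\tr g\cdot I)/g_{12}$ is meromorphic on
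$|\lambda|<r$, so $r\leq\rmer(F)$. If $r<\rmer(F)$, choose an even polynomial $p\neq0$ such
that $X=\lambda pY/Y_{12}$ has no poles on $|\lambda|\leq r$. Then
$\exp(\varphi X)\in I_r(F)$ for every even polynomial $\varphi$.
\QED

\newsection\label{main}
For complete surfaces of bounded curvature, the convergence condition can be decided
geometrically. Note that $K\leq H^2$ always holds, so only a lower bound is a restriction.

\head{Theorem}{\em
Let $\Psi:\D\to\R^3$ be a complete CMC immersion without umbilics. Suppose that
$K\geq-\kappa H^2$ with $\kappa\geq0$, and put $r_0=(1+\kappa)^{-1/4}$. Then $w:\D\to\C$ is
biholomorphic and $\rhol(F)\geq r_0$. Consequently, for every $r<r_0$ the frame $F$ lies in
the $\G_r$-orbit of the cylinder, and $I_r(F)$ is conjugate in $\G_r$ to the infinite
dimensional group $I_r(F^0)$.}

\medskip\noindent
We keep these hypotheses until the proof is finished in~\ref{proofmain}. By \eqref{sinh},
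the curvature bound says that $e^\omega\geq r_0$. We begin with a bound from above.

\head{Lemma}{\em
The map $w:\D\to\C$ is biholomorphic, and $\omega$ and all its derivatives with respect to
$x$ and $y$ are bounded.}

\Proof{}
Scale so that $H=2$. The Laplacian of the induced metric satisfies $\Delta\omega=-K$. So
$v=1+\omega-\log r_0\geq1$ solves $\Delta v+(K/v)v=0$, an equation with bounded coefficient.
Since $|K|$ is bounded, the exponential maps pull the metric back to metrics uniformly
equivalent to the Euclidean one on disks of a fixed radius. Harnack's inequality
\cite[Theorem~8.20]{GT} on these disks, applied along a geodesic, gives a constant $c$ such
that $v(p)\leq c\,v(p')$ whenever $p$ and $p'$ have distance at most $3$.

If $\omega$ were unbounded, there would thus be a geodesic ball of radius $3$ on which
$K\geq2$. As $\D$ is complete and noncompact, a minimizing geodesic of length $3$ starts at
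its centre. This contradicts Bonnet's bound $\pi/\sqrt2$ for the length of such a geodesic.

So $\omega$ is bounded, and the flat metric $|\dd w|^2$ is complete. The local isometry $w$
is then a covering of $\C$, hence bijective. Interior estimates for \eqref{sinh} bound the
derivatives of $\omega$.
\QED

\newsection\label{beltrami}
For $|\lambda|<r_0$ put $k=|\lambda|^2/r_0^2<1$ and $Q=(1+k)/(1-k)$. The Beltrami equation
\begin{equation}\label{belt}
\phi_{\bar w}=-\lambda^2e^{-2\omega}\phi_w
\end{equation}
has a coefficient of modulus at most $k$. It therefore has a unique $Q$-quasiconformal
solution $\phi=\phi(\cdot,\lambda):\C\to\C$ which is normalized, that is, fixes $0$ and $1$.
We use the following standard facts \cite{AB}, \cite[Chapters 3, 5, 15]{AIM}.
\begin{itemize}
\item[(a)] The normalized solution depends holomorphically on a parameter if the coefficient
does.
\item[(b)] The normalized $Q$-quasiconformal maps form a compact family under locally uniform
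convergence. They satisfy $c\inv|w|^{1/Q}\leq|\phi(w)|\leq c|w|^Q$ for $|w|\geq1$, with
$c=c(Q)$.
\item[(c)] If the coefficient is smooth, then $\phi$ is a smooth diffeomorphism, so
$\phi_w\neq0$, and interior Schauder estimates hold.
\end{itemize}
Hence $\phi$ and its derivatives are holomorphic and even in $\lambda$, and $\phi(w,0)=w$.
For fixed $\lambda$, the derivative $\phi_w$ grows at most polynomially. For a smooth
function $u$ with $u_w\neq0$ write
$$\{u\}=\frac{u_{www}}{u_w}-\frac32\left(\frac{u_{ww}}{u_w}\right)^2 .$$

For fixed $\lambda$ the function $\{\phi\}$ is bounded on $\C$. To see this, take any
sequence $w_n$ and consider
$$\phi_n(w)=\frac{\phi(w_n+w)-\phi(w_n)}{\phi(w_n+1)-\phi(w_n)} .$$
These maps are normalized. By Lemma~\ref{main}, their Beltrami coefficients and all
derivatives of these coefficients are uniformly bounded. By (b) and (c), a subsequence
converges in $C^\infty_{\rm loc}$ to a quasiconformal map with smooth coefficient, and this
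limit is a diffeomorphism. So $\{\phi\}(w_n)=\{\phi_n\}(0)$ has a convergent subsequence.

Now define
\begin{equation}\label{beta}
\beta(w,\lambda)=\phi_w^{-2}
\left(1+\lambda^2\left(\omega_w^2-\omega_{ww}+\tfrac12\{\phi\}\right)\right).
\end{equation}
This function is holomorphic and even in $|\lambda|<r_0$, and $\beta(w,0)=1$.

\head{Lemma}{\em
The function $\beta$ does not depend on $w$, and it has no zeroes in $|\lambda|<r_0$.}

\Proof{}
Fix $0<|\lambda|<r_0$ and let $G=F_{12}/F_{22}:\C\to\CP$. Geometrically, $G$ is a hyperbolic
Gauss map of a CMC surface in hyperbolic space associated with $F$; we will not need this.
The rows of $F$ solve \eqref{linear} and $\det F=1$, so
\begin{equation}\label{Gw}
G_w=\lambda\inv e^\omega F_{22}^{-2},\qquad G_{\bar w}=-\lambda e^{-\omega}F_{22}^{-2}.
\end{equation}
The same formulas hold for $-1/G$ with $F_{12}$ in place of $F_{22}$. Thus $G$ is a local
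diffeomorphism which solves \eqref{belt}. Hence $G=g\circ\phi$ for a locally univalent
meromorphic function $g$ on $\C$. The Schwarzian derivative $S$ of $g$ is an entire function.

By \eqref{linear}, the function $\eta=e^{-\omega/2}F_{22}$ satisfies
$\eta_{ww}=(\lambda^{-2}+\omega_w^2-\omega_{ww})\eta$. Since $G_w=\lambda\inv\eta^{-2}$, we
get
$$\{G\}=-2\eta_{ww}/\eta=-2(\lambda^{-2}+\omega_w^2-\omega_{ww}).$$
For holomorphic $u$ we have $(u\circ\phi)_w=(u'\circ\phi)\phi_w$. So the usual chain rule
$\{G\}=(S\circ\phi)\phi_w^2+\{\phi\}$ holds, and
\begin{equation}\label{Sbeta}
S\circ\phi=-2\lambda^{-2}\beta .
\end{equation}

By \eqref{beta}, $|S\circ\phi|\,|\phi_w|^2$ is bounded on $\C$. The Jacobian of $\phi$ is at
most $|\phi_w|^2$. Therefore the integral of $|S|$ over the image of the disk $|w|<R$ is
$O(R^2)$. By (b), this image contains the disk of radius $c\inv R^{1/Q}$ about $0$. So
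$$\int_{|\zeta|<R}|S(\zeta)|\,\dd{\rm area}=O(R^{2Q})\qquad(R\to\infty).$$
If $Q<\frac32$, Cauchy's estimate gives $S'=0$. Thus $\beta$ is independent of $w$ for small
$\lambda$. By the identity theorem in $\lambda$, it is independent of $w$ for all
$|\lambda|<r_0$.

Suppose now that $\beta(\lambda)=0$ for some $0<|\lambda|<r_0$. By \eqref{Sbeta}, $g$ is a
M\"obius transformation. After multiplying $F(\cdot,\lambda)$ on the left by a constant
matrix in $\SL$, we have $G=\phi$. The second row $\psi$ of the new matrix is a solution
with
$$\psi_2\neq0,\qquad\phi_w=\lambda\inv e^\omega\psi_2^{-2}.$$
Put $\mu=\psi_1/\psi_2$ and $v=\log|\psi_2|^2$. From \eqref{linear} and \eqref{sinh} we find
$$v_w=\lambda\inv e^\omega\mu-\bar\lambda e^{-\omega}\bar\mu,\qquad
v_{w\bar w}=2\re\mu^2-2\cosh2\omega .$$
As $e^\omega\geq r_0>|\lambda|$, this gives $|v_w|\geq(1-k)|\mu|$ and
$v_{w\bar w}\leq2|\mu|^2-2$. Let $t=2(1-k)^{-2}\geq2$ and $u=e^{-tv}$. Then
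$$u_{xx}+u_{yy}=4tu\left(t|v_w|^2-v_{w\bar w}\right)\geq8tu\geq16u .$$
On the other hand, $u=|\lambda e^{-\omega}\phi_w|^t$ grows at most polynomially. So
$u/(\cosh x\cosh y)$ attains a positive maximum, and at that point $u_{xx}+u_{yy}\leq2u$.
This is a contradiction.
\QED

\newsection\label{proofmain}
We can now write down the sum of the formal series.

\Proof{ of Theorem~\ref{main}}
By Lemma~\ref{beltrami}, $\beta$ has an even holomorphic square root on $|\lambda|<r_0$ with
value $1$ at $0$. Set
$$\nu=\sqrt\beta\,\phi_w+\lambda\left(\omega_w-\frac{\phi_{ww}}{2\phi_w}\right).$$
This is holomorphic in $|\lambda|<r_0$ and equals $1$ at $\lambda=0$. Using $\beta_w=0$ and
then \eqref{beta}, we compute
$$\lambda\nu_w-2\lambda\omega_w\nu+\nu^2
=\beta\phi_w^2-\lambda^2\left(\omega_w^2-\omega_{ww}+\tfrac12\{\phi\}\right)=1 .$$
So $\nu$ solves \eqref{riccati}, and $m$ converges on $|\lambda|<r_0$. Moreover,
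$$m_++m_-=2e^{-\omega(0)}\sqrt\beta\,\phi_w(0,\lambda)$$
has no zeroes there. By \eqref{Yformula}, $\rhol(F)\geq r_0$. The remaining assertions
follow from Lemma~\ref{main} and Theorem~\ref{classification}.
\QED

\head{Corollary}{\em
For a complete CMC immersion of bounded Gauss curvature the following are equivalent: it has
no umbilics; it is a dressed cylinder; its isotropy group is nontrivial for some $r$.

Every solution of \eqref{sinh} on $\C$ which is bounded above or bounded below is bounded,
and is obtained by dressing $\omega=0$.}

\Proof{}
The first part combines Theorems~\ref{classification} and~\ref{main}. A solution on $\C$
which is bounded below defines a complete metric of bounded curvature, so Lemma~\ref{main}
and Theorem~\ref{main} apply. If $\omega$ is bounded above, apply Lemma~\ref{main} to the
solution $-\omega$ first.
\QED

\medskip\noindent
Completeness cannot be omitted. Condition 3.\ of Theorem~\ref{classification} is local, so
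an umbilic-free piece of a surface with umbilics still has trivial isotropy groups.

\section{Applications}\label{applications}

We now apply these results to spectral curves and to two constructions which test the
hypotheses of Theorem~\ref{main}. Both constructions add infinitely many bubbles to a
surface, an idea due to Sterling and Wente \cite{StW}. From here on $\D=\C$ and $z=w$.

\newsection\label{delaunay}
A surface of finite type, for instance a CMC torus, has a Killing field $X$ which is a
polynomial in $\lambda$. We may divide out the zeroes of $X$ in $\C^*$. The spectral curve is
then branched only over zeroes of $\det X$ and over $0$ and $\infty$.

\head{Proposition}{\em
Let $\Psi$ be complete, and let $X$ be a polynomial Killing field without zeroes in $\C^*$.
If $\det X(\lambda_0)=0$ and $0<|\lambda_0|<1$, then
$$\inf K\leq H^2\left(1-|\lambda_0|^{-4}\right).$$
Equality holds for the Delaunay surfaces. For every $\kappa>0$ there is a Delaunay surface
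with $\inf K=-\kappa H^2$ which lies in the $\G_r$-orbit of the cylinder for no $r\geq r_0$.}

\Proof{}
If the inequality fails, Theorem~\ref{main} applies with $r_0>|\lambda_0|$. Then
$X=\varphi Y$ with $\varphi=\frac12\tr(XY)$ holomorphic on $|\lambda|<r_0$. Since
$X(\lambda_0)\neq0$, we get $\det X(\lambda_0)=-\varphi(\lambda_0)^2\neq0$, a contradiction.

For $M\geq0$ the Delaunay solution $\omega=\omega_M(x)$ is defined by
$\omega''+8\sinh2\omega=0$, $\omega(0)=M$, $\omega'(0)=0$. It is even and periodic with range
$[-M,M]$, and
\begin{equation}\label{energy}
\omega'^2=8(\cosh2M-\cosh2\omega)\leq4e^{2M},\qquad\omega''\geq-4e^{2M}.
\end{equation}
Here
\begin{equation}\label{alphaD}
\alpha=(\lambda\inv\Phi-\lambda\Phi^\top)\,\dd x+iN\,\dd y,\qquad
N=\tfrac12\omega'\sigma_3+\lambda\inv\Phi+\lambda\Phi^\top,
\end{equation}
and $-\det N=\lambda^{-2}+\lambda^2+2\cosh2M$. Flatness gives $\dd N=[N,\alpha]$, so
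$X=\lambda N|_{x=0}$ is a polynomial Killing field.

For $M>0$ the field $X$ has no zeroes, and $\det X$ vanishes at $\lambda=\pm ie^{-M}$. Also
$\inf K=H^2(1-e^{4M})$, so $r_0=e^{-M}$. Finally,
$$Y_{12}^2=\frac{e^M+\lambda^2e^{-M}}{e^{-M}+\lambda^2e^M}$$
is unbounded on $|\lambda|<r_0$. Theorem~\ref{classification} gives the last assertion.
\QED

\newsection\label{unbounded}
Arbitrarily slow growth of the curvature is enough to destroy the isotropy groups.

\head{Theorem}{\em
Let $\theta:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There is a complete CMC
immersion of $\C$ without umbilics such that $I_r(F)=\{I\}$ for all $r$ and
$|K|\leq H^2\theta(d)$, where $d$ is the intrinsic distance from $0$.}

\Proof{}
For constants $0<c_j\leq2^{-j}$, to be chosen, let $\omega_n$ be the dressed cylinder with
series
$$m_n=1+\sum_{j=1}^n\frac{c_j\lambda}{2^{-j}-\lambda}.$$
Thus $\omega_0=0$. Multiplying \eqref{Yformula} by
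$\frac12(m_++m_-)\prod_{j\leq n}(1-4^j\lambda^2)$ gives a polynomial Killing field $X_n$ with
$\tilde X_n|_{\lambda=0}=\Phi$. On $S^1$ we have $|m_n|\leq3$. So the operator norm of $X_n$
on $S^1$ is at most $e^{M_n}$, with a constant $M_n\geq0$ that does not depend on the $c_j$.
The frame is unitary on $S^1$ and $\|\Phi\|=e^{|\omega_n|}$. The maximum principle for
$\tilde X_n$ on the unit disk therefore gives $|\omega_n|\leq M_n$ on $\C$.

Choose $0<\varepsilon<1$ with $e^{4\varepsilon}-1\leq\theta(0)$. Choose an increasing
sequence $R_n>0$ such that the numbers $d_n=2|H|\inv R_ne^{-M_n-1}$ satisfy
$$d_n\geq n,\qquad\theta(d_n)\geq e^{4M_{n+1}+4}.$$
As $c_{n+1}\to0$, we have $m_{n+1}\to m_n$ uniformly on a fixed disk about $0$. So the loops
\eqref{kato} converge in some $\G_r$. By continuity of the Iwasawa decomposition,
$\omega_{n+1}\to\omega_n$ locally uniformly. We can thus choose the $c_j$ one after another
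so that
$$|\omega_{n+1}-\omega_n|\leq2^{-n-1}\varepsilon\qquad\mbox{on }|w|\leq R_n .$$
By elliptic estimates, $\omega_n$ converges in $C^\infty_{\rm loc}$ to a solution $\omega$.
It satisfies $|\omega|\leq\varepsilon$ on $|w|\leq R_0$, and $|\omega|\leq M_n+1$ on
$|w|\leq R_n$.

Hence $d\geq d_n$ on $|w|\geq R_n$, and the metric is complete. On
$R_n\leq|w|\leq R_{n+1}$ we get
$|K|/H^2\leq e^{4M_{n+1}+4}\leq\theta(d)$. On $|w|\leq R_0$ we get $|K|/H^2\leq\theta(0)$.

By \eqref{recursion}, the series of $\omega$ is the coefficientwise limit of the $m_n$. For
$l\geq1$, its coefficient of $\lambda^l$ is therefore at least $c_j2^{jl}$ for every $j$. So
its radius of convergence is zero, and Theorem~\ref{classification} applies.
\QED

\newsection\label{factor2}
Delaunay surfaces have $\rmer=\infty$. They say nothing about the radius at which the
isotropy group itself can become trivial. The next result bounds that radius. In particular,
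the words ``for some $r$'' in Corollary~\ref{proofmain} cannot be replaced by ``for all
$r$''.

\head{Theorem}{\em
Let $\kappa>0$, $r_0=(1+\kappa)^{-1/4}$ and $\min(2r_0,\sqrt{r_0})<r\leq1$. There is a
complete CMC immersion of $\C$ without umbilics such that $K\geq-\kappa H^2$ and
$I_r(F)=\{I\}$.}

\medskip\noindent
The proof, given in~\ref{proof2}, places widely separated parallel rows of bubbles on a
Delaunay surface. We use the Bianchi--B\"acklund transformation, written as dressing by a
simple factor \cite{TU}, and first record it in our conventions.

Fix $0<\lambda_0<1$. Put $s=\lambda_0^2$ and $\delta=(1-\lambda^2/s)(1-s\lambda^2)$. For a
nonzero row $\psi$ define
$$a=|\psi_2|^2+s|\psi_1|^2,\qquad b=|\psi_1|^2+s|\psi_2|^2,\qquad
c=(1-s^2)\bar\psi_1\psi_2/\lambda_0,$$
$$L_\psi(\lambda)=\frac1{\sqrt{ab}}\mat{a-b\lambda^2}{-c\lambda}{-\bar c\lambda}{b-a\lambda^2}.$$
This matrix is twisted. It depends only on the line $[\psi]\in\CP$, and it does so
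continuously. Direct computation shows that $\det L_\psi=\delta$ and that
$|\delta|^{-1/2}L_\psi$ is unitary on $S^1$. With $\psi^\perp=(\bar\psi_2,-\bar\psi_1)$ we
have $L_{\psi^\perp}=\adj L_\psi=\delta L_\psi\inv$. At $\lambda_0$ the matrix $L_\psi$ has
left kernel $[\psi]$ and row space $[\psi^\perp]$. Hence the rows of
$\adj L_\psi(\lambda_0)$ are multiples of $\psi$, which implies:
\begin{itemize}
\item[$(*)$] If $P$ is holomorphic and invertible at $\lambda_0$ and
$\psi'=\psi P(\lambda_0)$, then $L_\psi\inv PL_{\psi'}$ is holomorphic at $\lambda_0$.
\end{itemize}

Now let $\psi(w)$ be a solution at $\lambda_0$ for $\omega$, and put
$\hat F=L_{\psi(0)}\inv FL_{\psi(w)}$. This matrix is twisted and unitary on $S^1$. By $(*)$
and these two symmetries, it is holomorphic on $\C^*$. So $\hat F=h.F$ with
$h=\sqrt\delta\,L_{\psi(0)}\inv\in\G_r$ for $r<\lambda_0$. The new solution $\omega^\psi$ of
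\eqref{sinh} and its normalized Killing field, if $Y$ exists, are
\begin{equation}\label{backlund}
e^{\omega^\psi}=e^\omega\,\frac{|\psi_1|^2+s|\psi_2|^2}{|\psi_2|^2+s|\psi_1|^2},\qquad
\hat Y=L_{\psi(0)}\inv YL_{\psi(0)} .
\end{equation}
Let $\psi'$ be a solution at $\lambda_0$ which is independent of $\psi$. The identity
$\dd L_\psi=L_\psi\hat\alpha-\alpha L_\psi$ shows that $\psi'L_\psi(\lambda_0)$ is a solution
at $\lambda_0$ for $\omega^\psi$. It spans $[\psi^\perp]$, so it transforms $\omega^\psi$
back into $\omega$.

\newsection\label{onerow}
Consider $\omega=\omega_M$, with period $\ell>0$, and let $0<\lambda_0<e^{-M}$. At
$\lambda=\lambda_0$, both $N$ and the $\dd x$-coefficient in \eqref{alphaD} are real and have
positive off-diagonal entries. The eigenvalues $\pm\tau$ of $N$ are constant, with $\tau>0$.
Its left eigenlines are $\ell$-periodic and are spanned by solutions. The eigenline for
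$\tau$ contains a vector with positive entries. Since $\omega$ is even, we obtain the
solutions
$$\psi_+=e^{i\tau y}\left(\chi_1(x),\chi_2(x)\right),\qquad
\psi_-=e^{-i\tau y}\left(-\chi_1(-x),\chi_2(-x)\right).$$
The functions $\chi_j$ are positive and strictly increasing, and
$\chi_j(x+\ell)=e^{\gamma\ell}\chi_j(x)$ with $\gamma>0$. So $|\psi_\pm|$ is comparable to
$e^{\pm\gamma x}$.

The matrix $L_{\psi_+}$ does not depend on $y$. Hence $\omega^{\psi_+}$ depends only on $x$,
and its matrix $L_{\psi_+}\inv NL_{\psi_+}$ has the same determinant as $N$. Therefore
$\omega^{\psi_+}$ is a translate of $\omega_M$.

The sum $\psi_++\psi_-$ creates a row of bubbles along $x=0$, where $\omega$ is largest. This
choice of position limits the negative curvature that it produces.

\head{Lemma}{\em
Suppose that $M=0$ or $\lambda_0e^M\leq\frac12$. Then $\psi=\psi_++\psi_-$ satisfies
$e^{\omega^\psi}\geq\lambda_0^2e^M$ on $\C$.}

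\Proof{}
The fraction in \eqref{backlund} is an increasing function of $|\psi_1/\psi_2|$ and is at
least $s$. This settles the case $M=0$.

Let $t=\lambda_0e^M\leq\frac12$. For fixed $x$, the quotient $|\psi_1/\psi_2|$ is smallest at
$y=0$, and this smallest value is even in $x$. So we may assume $y=0$ and $x\geq0$. There
$\nu=e^\omega\psi_1/\psi_2$ is nonnegative and $\nu(0)=0$. By \eqref{alphaD} and
\eqref{energy},
$$\lambda_0\nu'=\lambda_0\omega'\nu+1-se^{2\omega}-(1-se^{-2\omega})\nu^2\geq1-(t+\nu)^2 .$$
The right side exceeds $\frac25$ as long as $\nu\leq\frac4{15}$. Hence
$\nu\geq\min\left(\frac4{15},\frac{2x}{5\lambda_0}\right)$.

With $u=e^{\omega-M}\in(0,1]$, the assertion is equivalent to
$$\nu^2\left(1-s^2e^{M-\omega}\right)\geq t^2u(1-u).$$
Since $s^2e^{M-\omega}\leq t^4\leq\frac1{16}$, the left side is at least
$\min\left(\frac1{15},\frac{3x^2}{20s}\right)$. By \eqref{energy},
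$1-u\leq M-\omega\leq2e^{2M}x^2\leq\frac{x^2}{2s}$. So the right side is at most
$\min\left(\frac1{16},\frac{x^2}{8s}\right)$.
\QED

\newsection\label{insertion}
To add rows of bubbles one at a time, we work with solutions that are asymptotic to a
Delaunay solution as $x\to+\infty$. Fix $M$. For a finite set $Z\subset(0,e^{-M})$ let
$$\Omega_Z=\{|\lambda|<1,\ \re\lambda>0\}\setminus Z .$$
Let $\PP(Z)$ be the set of solutions $\omega$ of \eqref{sinh} on $\C$ with the following
properties.
\begin{itemize}
\item[(i)] The normalized Killing field $Y$ exists and is meromorphic on $|\lambda|<e^{-M}$.
\item[(ii)] There are a translate $\omega_D$ of $\omega_M$ and a smooth map
$P:\C\times\Omega_Z\to\SL$, holomorphic in $\lambda$, such that
$\alpha=P\inv\alpha_DP+P\inv\dd P$.
\item[(iii)] Locally uniformly in $\lambda$, the map $P$ is bounded on $\C$. As
$x\to+\infty$ we have $P\to I$ and $\omega-\omega_D\to0$, uniformly in $y$ and locally
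uniformly in $\lambda$.
\end{itemize}
Clearly $\omega_M\in\PP(\emptyset)$.

\head{Lemma}{\em
Let $\omega\in\PP(Z)$ and $\lambda_0\in(0,e^{-M})\setminus Z$. Suppose that $M=0$ or
$\lambda_0e^M\leq\frac12$. Then there is a sequence
$\omega^{(n)}\in\PP(Z\cup\{\lambda_0\})$ with these properties:
\begin{enumerate}
\item $\omega^{(n)}\to\omega$ locally uniformly, and
$\liminf_n\inf_\C e^{\omega^{(n)}}\geq\min\left(\inf_\C e^\omega,\lambda_0^2e^M\right)$.
\item The normalized Killing field of $\omega^{(n)}$ has a pole at $\lambda_0$. It equals
$T_n\inv YT_n$, where $T_n$ is rational with $\det T_n=1$. On the unit disk with
$\pm\lambda_0$ removed, $T_n$ is holomorphic and tends to $I$ locally uniformly.
\end{enumerate}}

\Proof{}
Let $\psi^D_\pm$ be the solutions of~\ref{onerow} for $\omega_D$. The solutions at
$\lambda_0$ for $\omega$ are the rows $\psi=\psi^DP(\lambda_0)$, where $\psi^D$ is a solution
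for $\omega_D$.

Suppose that $\psi^D$ is not a multiple of $\psi^D_-$. Then the distance between $[\psi]$ and
$[\psi^D_+]$ tends to $0$ as $x\to+\infty$, uniformly in $y$. Hence
$\omega^\psi\in\PP(Z\cup\{\lambda_0\})$. Its Delaunay solution is the transform of $\omega_D$
by $\psi^D_+$, and its gauge is $L_{\psi^D_+}\inv PL_\psi$. If $\psi^D=\psi_+^D$, this gauge
is holomorphic at $\lambda_0$ by $(*)$. The maximum principle then extends (iii) across
$\lambda_0$, and $\omega^\psi\in\PP(Z)$.

We apply this first to $\psi=\psi^D_+P(\lambda_0)$ and obtain
$\hat\omega=\omega^\psi\in\PP(Z)$. Let $\hat Y$, $\hat\omega_D$, $\hat P$ and
$\hat\psi^D_\pm$ be its data, where $\hat\psi^D_\pm$ are centred at a maximum $x_0$ of
$\hat\omega_D$. The solution $\psi^D_-P(\lambda_0)L_\psi(\lambda_0)$ for $\hat\omega$ tends
to $0$ as $x\to+\infty$. It is therefore a multiple of
$\hat\psi_-=\hat\psi^D_-\hat P(\lambda_0)$. So $[\hat\psi_-]=[\psi^\perp]$, and $\hat\psi_-$
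transforms $\hat\omega$ back into $\omega$.

Now put $x_n=x_0+n\ell$ and
$$\psi_n^D=\hat\psi^D_-+e^{-2\gamma n\ell}\hat\psi^D_+,\qquad
\psi_n=\psi^D_n\hat P(\lambda_0),\qquad\omega^{(n)}=\hat\omega^{\psi_n}.$$
By the preceding discussion, $\omega^{(n)}\in\PP(Z\cup\{\lambda_0\})$.

On the half plane $x\leq x_n/2$, the distance between $[\psi_n]$ and $[\hat\psi_-]$ tends to
$0$ uniformly as $n\to\infty$, because $\hat P(\lambda_0)$ and its inverse are bounded. So
$\omega^{(n)}-\omega\to0$ uniformly there. On the half plane $x\geq x_n/2$, property (iii)
shows that $\omega^{(n)}$ differs by $o(1)$ from the transform of $\hat\omega_D$ by
$\psi_n^D$. Up to a constant factor, $\psi^D_n$ is the solution of Lemma~\ref{onerow} centred
at the maximum $x_n$. That lemma now gives 1.

By \eqref{backlund}, we can take $T_n=\delta\inv L_{\psi(0)}L_{\psi_n(0)}$. Since
$[\psi_n(0)]\to[\psi(0)^\perp]$, we have $T_n\to I$ as claimed. It remains to find the pole.
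As $\hat Y^2=I$, we can write
$\hat Y=(\lambda-\lambda_0)^{-j}(Y_0+O(\lambda-\lambda_0))$ with $j\geq0$ and $Y_0\neq0$
trace-free. The Killing field $\delta\inv(\adj L_{\psi_n(0)})\hat YL_{\psi_n(0)}$ has a pole
of order $j+1$ unless $\psi_n(0)$ is a left eigenvector of $Y_0$. The lines $[\psi_n(0)]$ are
distinct, so this excludes at most two values of $n$, which we discard.
\QED

\newsection\label{proof2}
We can now let the poles accumulate.

\Proof{ of Theorem~\ref{factor2}}
If $r_0\geq\frac14$, take $M=0$ and choose $\sqrt{r_0}<\lambda_*<r$. If $r_0<\frac14$, choose
$2r_0<\lambda_*<\min(r,\frac12)$ and define $M$ by $e^{-M}=2\lambda_*$. In both cases
$e^{-M}>r_0$ and $\lambda_*^2e^M>r_0$. Choose $0<\lambda_1<\lambda_2<\cdots$ with limit
$\lambda_*$ and with $\lambda_1^2e^M>r_0$.

Start from the Delaunay solution $\omega_M$ and apply Lemma~\ref{insertion} at
$\lambda_1,\lambda_2,\ldots$ in turn. We get solutions
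$\omega_{[j]}\in\PP(\{\lambda_1,\ldots,\lambda_j\})$ with $\inf e^{\omega_{[j]}}>r_0$. Their
normalized Killing fields $Y_{[j]}=T_{[j]}\inv Y_{[j-1]}T_{[j]}$ have a pole at $\lambda_j$.
For $j\geq2$ we can also arrange that
$$|\omega_{[j]}-\omega_{[j-1]}|\leq2^{-j}\ \mbox{ on }|w|\leq j,\qquad
\|T_{[j]}-I\|\leq2^{-j}\ \mbox{ on }|\lambda|\leq\lambda_{j-1}.$$
The $\omega_{[j]}$ converge in $C^\infty_{\rm loc}$ to a solution $\omega$ with
$e^\omega\geq r_0$. Its metric is complete and satisfies $K\geq-\kappa H^2$.

The product $T_{[j+1]}T_{[j+2]}\cdots$ converges to a meromorphic function on
$|\lambda|<\lambda_*$ which is holomorphic and invertible at $\lambda_j$. So the $Y_{[j]}$
converge to a meromorphic function $Y$ on this disk, and $Y$ has a pole at every $\lambda_j$.
On the circle $|\lambda|=\lambda_1/2$ both the frames and the Killing fields converge
uniformly. By Cauchy's formula, $Y$ is the normalized Killing field of the frame $F$ of
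$\omega$.

Suppose that $\rmer(F)>\lambda_*$. Then $Y/Y_{12}$ and $Y_{12}^{-2}=-\det(Y/Y_{12})$ are
meromorphic near $\lambda_*$. So are the squares of all entries of $Y$. This is impossible,
because the poles of $Y$ accumulate at $\lambda_*$. Hence $\rmer(F)\leq\lambda_*<r$, and
$I_r(F)=\{I\}$ by Theorem~\ref{classification}.
\QED

\head{Remark}
Let $\kappa>0$, and take infima over all complete CMC immersions without umbilics that
satisfy $K\geq-\kappa H^2$. Theorem~\ref{main}, Proposition~\ref{delaunay} and
Theorem~\ref{factor2} give
$$\inf\rhol=r_0,\qquad r_0\leq\inf\rmer\leq\min(2r_0,\sqrt{r_0}),\qquad
r_0=(1+\kappa)^{-1/4}.$$
The exact value of $\inf\rmer$ remains open.

\end{document}
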